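\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Z}{\mathbb{Z}}

\title{A short proof of the classification of homomorphisms\\ between XL-type Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Blufstein, Martin and Vaskou classified the homomorphisms with large image between XL-type Artin groups over complete graphs, and deduced that in rank at least $3$ these groups are hopfian and co-hopfian. We give a short proof of their theorem. It uses one CAT($-1$) metric on the Deligne complex, the hyperbolic law of cosines, and a trace computation in $\mathrm{SL}_2(\mathbb{R})$. The same proof allows arbitrary labels in the source and an arbitrary XL-type Artin group as the target.
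\end{abstract}

\section{Introduction}

\paragraph{Motivation.} Write $\Pi(x,y;k)$ for the word $xyx\cdots$ of length $k$. Let $\Gamma$ be a \textbf{presentation graph}, that is, a finite simplicial graph with a label $m_{st}\geq 2$ on each edge $\{s,t\}$. The \textbf{Artin group} $A_\Gamma$ has the vertices of $\Gamma$ as \textbf{standard generators}, and one relation $\Pi(s,t;m_{st})=\Pi(t,s;m_{st})$ for each edge. Its \textbf{rank} is $|V(\Gamma)|$. It is of \textbf{large type} if all labels are at least $3$, of \textbf{XL-type} if they are at least $4$, and \textbf{free-of-infinity} if $\Gamma$ is complete.

Maps between large-type Artin groups are usually studied through the action on the Deligne complex. In this way Crisp described the isomorphisms in the connected triangle-free case \cite{Crisp}, and Vaskou solved the isomorphism problem \cite{VaskouIso} and computed the automorphism groups in the free-of-infinity case \cite{VaskouAut}. Blufstein, Martin and Vaskou \cite{BMV} then treated homomorphisms that need not be injective or surjective. Among later developments, Mangioni and Sisto proved the Hopf property for many large-type groups by Dehn filling \cite{MS}, and Sartori studied embeddings of Artin groups defined by cycles \cite{Sartori}.

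The proof in \cite{BMV}, which is the only one we know of their classification, draws on a good deal of machinery. It uses the acylindrical action on the coned-off Deligne complex \cite{MP}, Osin's results on such actions \cite{Osin}, Garside normal forms, Bestvina's tree for dihedral Artin groups, and Vaskou's Triangle of Standard Trees Lemma \cite[Lemma 3.10]{VaskouAut}, which is proved with disc diagrams and the Gauss--Bonnet formula. The purpose of this article is to give a proof that needs none of these.

\paragraph{Statement of results.} The theorem in question is the following.

\begin{theorem}[{\cite[Theorem 1.1]{BMV}}]\label{thm:main}
Let $A_\Gamma$ and $A_{\Gamma'}$ be XL-type free-of-infinity Artin groups of rank at least $3$, and let $f\colon A_\Gamma\to A_{\Gamma'}$ be a homomorphism. Assume that $f(A_\Gamma)$ is not cyclic, and that no subgroup of $A_{\Gamma'}$ containing it is virtually a non-trivial direct product. Let $\Gamma_1$ be minimal among the induced subgraphs of $\Gamma$ with $f(A_{\Gamma_1})=f(A_\Gamma)$. Then one can find $g\in A_{\Gamma'}$, a sign $\varepsilon=\pm1$, and an isomorphism of unlabelled graphs $\iota$ from $\Gamma_1$ to an induced subgraph $\Gamma_1'$ of $\Gamma'$, such that:
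\begin{itemize}
\item $f(s)=g\,\iota(s)^\varepsilon g^{-1}$ for all $s\in V(\Gamma_1)$;
\item $m_{\iota(s)\iota(t)}$ divides $m_{st}$ for all distinct $s,t\in V(\Gamma_1)$.
\end{itemize}
Consequently $f(A_\Gamma)=gA_{\Gamma_1'}g^{-1}$.
\end{theorem}

We deduce it from a slightly stronger statement, which describes the image of every standard generator. For adjacent vertices $a,b$, we write $A_{ab}=\langle a,b\rangle$ for the corresponding \textbf{dihedral} subgroup.

\begin{theorem}\label{thm:general}
Let $\Gamma$ be a complete presentation graph with arbitrary labels, and let $A_{\Gamma'}$ be any XL-type Artin group. Every homomorphism $f\colon A_\Gamma\to A_{\Gamma'}$ satisfies at least one of the following:
\begin{enumerate}
\item The image of $f$ is abelian.
\item The image of $f$ lies in a conjugate of a dihedral subgroup $A_{ab}$.
\item There are $g\in A_{\Gamma'}$, $\varepsilon=\pm1$ and a map $\iota\colon V(\Gamma)\to V(\Gamma')\cup\{1\}$ such that $f(s)=g\,\iota(s)^\varepsilon g^{-1}$ for all $s\in V(\Gamma)$. Whenever $\iota(s)$ and $\iota(t)$ are distinct vertices of $\Gamma'$, they are adjacent and $m_{\iota(s)\iota(t)}$ divides $m_{st}$.
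\end{enumerate}
\end{theorem}

We also recover the principal application.

\begin{corollary}[{\cite[Corollary 1.2]{BMV}}]\label{cor:hopf}
Every injective or surjective endomorphism of an XL-type free-of-infinity Artin group of rank at least $3$ is an automorphism.
\end{corollary}

\paragraph{Strategy of the proof and structure of the paper.} The outline is that of \cite{BMV}: the images of the generators fix trees in the Deligne complex, and these trees all meet one translate of the fundamental domain. What changes is the proof of each step.

\medskip
\textit{Step 1.} In Section~\ref{sec:image} we show that the fixed sets of the non-trivial elements $f(s)$ are pairwise intersecting trees. If $x$ and $y$ satisfy an Artin relation, then $xy$ and $yx$ have a common power, so they act in the same way on a common axis or fixed set. A non-trivial commutator, however, fixes at most one point. This observation replaces acylindricity and the case analysis of minsets in \cite[Section 3]{BMV}.

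\medskip
\textit{Step 2.} In Section~\ref{sec:trees} we show that one element of the group conjugates all these trees into standard position. In our metric, a triangle formed by three of the trees has sides and angles at least as large as those of one particular equilateral hyperbolic triangle. The law of cosines forces equality. This replaces the disc diagrams of \cite{VaskouAut} and the gluing argument of \cite[Section 4]{BMV}.

\medskip
\textit{Step 3.} At this point the $f(s)$ are, up to one conjugation, powers of standard generators. In Section~\ref{sec:complete} we read off the exponents from the trace of a $2\times2$ matrix (Lemma~\ref{lem:exponents}), which replaces Garside normal forms. Since Step 2 comes first, we never have to classify pairs of conjugates of generators in a dihedral group, so Bestvina's tree is not needed.

\medskip
We quote three classical facts about Artin groups (Theorem~\ref{thm:classical}), along with standard facts about CAT($-1$) spaces and free products. Everything else is proved here, including the known background lemmas of Section~\ref{sec:background}.

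\paragraph{Generalisations and necessity of the hypotheses.} The bound $m\geq4$ on the labels of the target matters in two places: it permits the angle $\pi/8$ in Lemma~\ref{lem:metric}, and it gives $4\cos^2(\pi/m)\geq2$ in Lemma~\ref{lem:exponents}. It cannot be lowered, because for $m_{ab}=3$ the relation $\Pi(a^2,b;4)=\Pi(b,a^2;4)$ produces counterexamples \cite[Example 1.10]{BMV}. We do not address the separate results of \cite{BMV} on non-complete source graphs with labels at least $6$.

\section{Background on Artin groups}\label{sec:background}

From now on $A=A_{\Gamma'}$ is an XL-type Artin group, and $a,b$ denote standard generators of $A$. The \textbf{height} $h\colon A\to\Z$ is the homomorphism sending each standard generator to $1$.

In any group, if $\Pi(x,y;k)=\Pi(y,x;k)$, then the square of this element equals both $(xy)^k$ and $(yx)^k$. Since $x(yx)^k=(xy)^kx$, and symmetrically for $y$, we obtain:
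\begin{equation}\label{eq:central}
(xy)^k=(yx)^k,\quad\text{and this element commutes with $x$ and $y$.}
\end{equation}

\subsection{The Deligne complex}

\begin{definition}
The \textbf{Deligne complex} $D$ of $A$ is the geometric realisation of the following set of cosets, ordered by inclusion: the singletons $\{g\}$, the cosets $g\langle a\rangle$, and the cosets $gA_{ab}$ with $a,b$ adjacent, where $g\in A$. These are the vertices of \textbf{type} $0$, $1$ and $2$ respectively.
\end{definition}

The group $A$ acts on $D$ by left multiplication, preserving types. The three vertices above have stabilisers $\{1\}$, $g\langle a\rangle g^{-1}$ and $gA_{ab}g^{-1}$. An element that preserves a simplex fixes it pointwise, so the fixed set $\Fix(x)$ of any $x\in A$ is a subcomplex.

\begin{theorem}\label{thm:classical}
The following hold.
\begin{enumerate}
\item \textup{(van der Lek \cite{vdL})} For $U,U'\subseteq V(\Gamma')$, the subgroup $\langle U\rangle$ is the Artin group of the subgraph induced on $U$, and $\langle U\rangle\cap\langle U'\rangle=\langle U\cap U'\rangle$.
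\item \textup{(Appel--Schupp \cite[Lemma 6]{AS})} If $a^{p_1}b^{q_1}\cdots a^{p_n}b^{q_n}=1$ in $A_{ab}$, with $n\geq1$ and all exponents non-zero, then $n\geq m_{ab}$.
\item \textup{(Charney--Davis \cite{CD})} The complex $D$ is connected and simply connected.
\end{enumerate}
\end{theorem}

We identify every triangle of $D$ with the hyperbolic triangle $\Delta$ whose angles at the vertices of type $0$, $1$, $2$ are
\[\pi/3,\qquad \pi/2,\qquad \pi/8.\]
(An edge lying in no triangle is given the length of the corresponding side of $\Delta$.) Let $\ell$ be the length of the side joining the vertices of types $1$ and $2$. Metrics of negative curvature on Deligne complexes are well known, see \cite[Section 3]{MP}; this one is convenient because it does not depend on the labels.

\begin{lemma}\label{lem:metric}
With this metric, $D$ is a complete \textup{CAT($-1$)} space.
\end{lemma}

\begin{proof}
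The complex is simply connected and has finitely many shapes of cells. By \cite[I.7.19, II.5.4, II.5.6]{BH}, it suffices to check that embedded cycles in vertex links have length at least $2\pi$.

The link of a type $0$ vertex is the barycentric subdivision of $\Gamma'$, so its cycles have at least $6$ edges, each of length $\pi/3$. The link of a type $1$ vertex is a bipartite simplicial graph, so its cycles have at least $4$ edges, each of length $\pi/2$. In the link of $gA_{ab}$, each element of $gA_{ab}$ is joined to the coset of $\langle a\rangle$ and the coset of $\langle b\rangle$ containing it. Successive elements on an embedded cycle thus differ alternately by non-trivial powers of $a$ and of $b$. By Theorem~\ref{thm:classical}(2), the cycle has at least $4m_{ab}\geq16$ edges, each of length $\pi/8$.
\end{proof}

We use the following standard properties \cite[Chapters I.7, II.1, II.2, II.6]{BH}.
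\begin{itemize}
\item Fixed sets are closed and convex, and an element with a finite orbit has a fixed point.
\item The action is semisimple \cite{Bridson}, so an element with no fixed point translates along a geodesic line, its \textbf{axis}. The axis is unique because $D$ has no flat strips. In particular it is also the axis of every non-zero power of the element.
\item The angle between two edges at a vertex is the minimum of $\pi$ and their distance in the link. The angles of a geodesic triangle are at most those of its comparison triangle in $\mathbb{H}^2$.
\end{itemize}

\subsection{Dihedral Artin groups}

Fix adjacent generators $a,b$, and put $m=m_{ab}\geq4$. The first lemma is well known; compare \cite[Lemma 7]{Crisp}.

\begin{lemma}\label{lem:roots}
\begin{enumerate}
\item The group $A_{ab}$ is torsion-free. It has a central element $z$ with $h(z)>0$ such that every non-trivial element of $A_{ab}/\langle z\rangle$ has cyclic centraliser.
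\item If $x\in A_{ab}$ and $x^k\in\langle a\rangle$ for some $k\neq0$, then $x\in\langle a\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $u=ab$. If $m=2n$, then $A_{ab}=\langle a,u\mid au^n=u^na\rangle$, and we take $z=u^n$. If $m=2n+1$, put $w=u^na$; then $A_{ab}=\langle u,w\mid u^m=w^2\rangle$, and we take $z=u^m$. Being an HNN extension or an amalgam of infinite cyclic groups, $A_{ab}$ is torsion-free. The quotient $Q=A_{ab}/\langle z\rangle$ is $\Z*\Z/n$ or $\Z/m*\Z/2$, and in a free product of cyclic groups the centralisers of non-trivial elements are cyclic \cite[Section 4.1]{MKS}. This proves (1).

The image $\bar a$ of $a$ in $Q$ has infinite order and is not a proper power: it either generates the factor $\Z$, or is the cyclically reduced word $u^{-n}w$ of length two. Hence the centraliser of any non-trivial power of $\bar a$ is $\langle\bar a\rangle$. Now let $x^k=a^j$. If $j=0$, then $x=1$. Otherwise $x$ commutes with $a^j\neq1$, so $x=a^pz^q$ for some $p,q$, and $z^{qk}=a^{j-pk}$. Projecting to $Q$ gives $j=pk$, and so $q=0$.
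\end{proof}

The second lemma is the part of \cite[Lemma 2.12]{BMV} that we need. We prove it with the classical matrices of the Hecke group \cite{Hecke}.

\begin{lemma}\label{lem:exponents}
If $\Pi(a^p,b^q;k)=\Pi(b^q,a^p;k)$ with $p,q\neq0$ and $k\geq1$, then $p=q=\pm1$ and $m$ divides $k$.
\end{lemma}

\begin{proof}
Let $\lambda=2\cos(\pi/m)$ and
\[X=\begin{pmatrix}1&\lambda\\0&1\end{pmatrix},\qquad
Y=\begin{pmatrix}1&0\\-\lambda&1\end{pmatrix},\qquad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.\]
We have $JX=YJ$ and $JY=XJ$. These two products have eigenvalues $e^{\pm i\pi/m}$, so
\[\Pi(X,Y;m)J^m=(XJ)^m=-I=(YJ)^m=\Pi(Y,X;m)J^m.\]
Thus $a\mapsto X$, $b\mapsto Y$ defines a homomorphism $A_{ab}\to\mathrm{SL}_2(\mathbb{R})$.

Let $M=X^pY^q$. By \eqref{eq:central}, $M^k$ commutes with $X^p$ and $Y^q$, which forces $M^k=\pm I$. So $M$ has finite order, and it is not scalar since its upper right entry is $p\lambda$. Therefore
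\[|\mathrm{tr}\,M|=|2-pq\lambda^2|<2,\qquad\text{that is,}\qquad 0<pq\lambda^2<4.\]
As $\lambda^2\geq2$, we get $pq=1$. Finally, send $a,b$ to two reflections whose product $\rho$ has order $m$. The relation becomes $\rho^k=1$, so $m$ divides $k$.
\end{proof}

\subsection{Standard trees}

Following \cite{MP}, we call the fixed set of a conjugate of a standard generator a \textbf{standard tree}. The next lemma is also known \cite[Lemma 8]{Crisp}, \cite[Section 2]{HMS}.

\begin{lemma}\label{lem:fix}
Let $x\in A$ be non-trivial.
\begin{enumerate}
\item If $\Fix(x)$ is non-empty, it is a convex tree whose vertices have type $1$ or $2$.
\item $\Fix(x^k)=\Fix(x)$ for all $k\neq0$. In particular, $A$ is torsion-free.
\item If $\Fix(x)$ has more than one point, then it is a standard tree and $h(x)\neq0$.
\item Two distinct standard trees that intersect do so in a single vertex, of type $2$.
\end{enumerate}
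\end{lemma}

\begin{proof}
The convex subcomplex $\Fix(x)$ contains no type $0$ vertex, hence no triangle. This gives (1).

For (2), if $x$ has no fixed point then neither does $x^k$. Otherwise $x$ lies in a vertex stabiliser, so $x^k\neq1$ by Lemma~\ref{lem:roots}(1), and $\Fix(x)$ is a subtree of the tree $\Fix(x^k)$. If it is a proper subtree, then $x$ fixes exactly one endpoint of some edge of $\Fix(x^k)$. After conjugating, this edge joins $\langle a\rangle$ to $A_{ab}$. Then $x\in A_{ab}\setminus\langle a\rangle$ and $x^k\in\langle a\rangle$, contrary to Lemma~\ref{lem:roots}(2).

If $x$ fixes a type $1$ vertex $g\langle a\rangle$, then $x=ga^pg^{-1}$ with $h(x)=p\neq0$, and $\Fix(x)=\Fix(gag^{-1})$ by (2). This proves (3). It also shows that each type $1$ vertex lies in only one standard tree. The intersection of two standard trees is a convex subcomplex, so (4) follows.
\end{proof}

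\section{The image of a standard generator}\label{sec:image}

This section establishes Step 1.

\begin{proposition}\label{prop:image}
Let $\Gamma$ be complete, and let $f\colon A_\Gamma\to A$ be a homomorphism whose image is non-abelian and fixes no point of $D$. Then the sets $\Fix(f(s))$, for $s\in V(\Gamma)$ with $f(s)\neq1$, are pairwise intersecting standard trees.
\end{proposition}

The key point is the following lemma. Related results, for subgroups isomorphic to dihedral Artin groups, are \cite[Theorem D]{VaskouIso} and \cite[Lemma 2.8]{BMV}.

\begin{lemma}\label{lem:pair}
Let $x,y\in A$ be non-commuting elements with $\Pi(x,y;k)=\Pi(y,x;k)$ for some $k\geq1$. Then $(xy)^k$ fixes exactly one point of $D$, and this is the unique point fixed by both $x$ and $y$.
\end{lemma}

\begin{proof}
The element $(yx)^{-1}xy$ is non-trivial and has height $0$. So by Lemma~\ref{lem:fix}(3), the isometries $xy$ and $yx$ agree on at most one point. They are conjugate, and by \eqref{eq:central} they have the same $k$-th power $c$.

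If they had no fixed point, both would translate the axis of $c$ by the same amount in the same direction, and so they would agree on a line. Hence they have fixed points, and by Lemma~\ref{lem:fix}(2) they agree on the non-empty set
\[\Fix(xy)=\Fix(c)=\Fix(yx).\]
This set is therefore a single point. Both $x$ and $y$ fix it because they commute with $c$. Conversely, a point fixed by $x$ and $y$ is fixed by $c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:image}]
Let $\Sigma$ be the set of non-trivial elements $f(s)$. Since $\Gamma$ is complete, Lemma~\ref{lem:pair} applies to every non-commuting pair in $\Sigma$. Choose one such pair $x_0,y_0$, and let $v$ be its unique common fixed point. Each $x\in\Sigma$ has a fixed point: either $x$ commutes with both $x_0$ and $y_0$, and so fixes $v$, or it belongs to a non-commuting pair.

It follows that any two elements $x,y\in\Sigma$ have a common fixed point. If they do not commute, this is the lemma. If they commute, then $y$ preserves the closed convex set $\Fix(x)$, and so fixes the nearest-point projection to $\Fix(x)$ of any point of $\Fix(y)$.

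If some $\Fix(x)$ were a single point, all of $\Sigma$ would therefore fix that point, contrary to the hypothesis. So each $\Fix(x)$ is a standard tree by Lemma~\ref{lem:fix}(3).
\end{proof}

\section{Configurations of standard trees}\label{sec:trees}

We now turn to Step 2. The following statement corresponds to \cite[Lemma 5.1]{BMV}, but we do not assume that triple intersections are empty.

\begin{proposition}\label{prop:trees}
Let $T_1,\dots,T_n$ be distinct, pairwise intersecting standard trees with $T_1\cap\dots\cap T_n=\varnothing$. Then there are $g\in A$ and distinct, pairwise adjacent vertices $a_1,\dots,a_n$ of $\Gamma'$ such that $T_i$ contains the vertex $g\langle a_i\rangle$ for each $i$.
\end{proposition}

Note that $n\geq3$. For $i\neq j$, let $v_{ij}$ be the type $2$ vertex in which $T_i$ and $T_j$ meet. We begin with the case of three trees. It is a form of Vaskou's lemma \cite[Lemma 3.10]{VaskouAut}, which holds for all large-type groups and also rests on playing the three corner angles against curvature.

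\begin{lemma}\label{lem:triangle}
Suppose that $n=3$. Then each side of the geodesic triangle $v_{12}v_{13}v_{23}$ consists of exactly two edges. The midpoints of the sides are type $1$ vertices which, as cosets in $A$, pairwise intersect.
\end{lemma}

\begin{proof}
The three corners are distinct, since the trees have no common point. By convexity, each side is an edge path in one of the trees. It joins two type $2$ vertices, so its length is at least $2\ell$. The two sides at $v_{ij}$ start towards distinct type $1$ vertices, and these are at least two edges apart in the link of $v_{ij}$. So each angle is at least $\pi/4$.

The angles $\alpha,\beta,\gamma$ of the comparison triangle in $\mathbb{H}^2$ are thus at least $\pi/4$. Their sum is less than $\pi$, so they are all less than $\pi/2$. By the hyperbolic law of cosines for angles, the length $L$ of the side opposite $\alpha$ satisfies
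\[\cosh L=F(\alpha,\beta,\gamma):=\frac{\cos\alpha+\cos\beta\cos\gamma}{\sin\beta\sin\gamma},\]
and $F$ is strictly decreasing in each variable on $(0,\pi/2)^3$. Six copies of $\Delta$, placed around the vertex of angle $\pi/3$, form an equilateral triangle with sides $2\ell$ and angles $\pi/4$. Hence
\[\cosh2\ell\;\leq\;\cosh L\;=\;F(\alpha,\beta,\gamma)\;\leq\;F(\tfrac\pi4,\tfrac\pi4,\tfrac\pi4)\;=\;\cosh2\ell.\]
So $\alpha=\beta=\gamma=\pi/4$, and all sides have length $2\ell$.

The angles in $D$ are then exactly $\pi/4$ as well. This means that in the link of each corner, the two adjacent midpoints have a common neighbour. That neighbour is a type $0$ vertex, that is, an element of $A$ lying in both cosets.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trees}]
We first show that no point lies in three of the trees. Suppose that $T_1,T_2,T_3$ all contain a vertex $v$, say a coset of $A_{ab}$, and choose a tree $T_k$ that does not contain $v$. For $i=1,2,3$, let $Q_i$ be the vertex following $v$ on the path in $T_i$ from $v$ to $v_{ik}$. The $Q_i$ are three distinct cosets of $\langle a\rangle$ or $\langle b\rangle$, so two of them, $Q_i$ and $Q_j$, are cosets of the same subgroup and are disjoint. This contradicts Lemma~\ref{lem:triangle} applied to $T_i,T_j,T_k$.

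The lemma therefore applies to every triple. For fixed $i$, the vertices $v_{ij}$ with $j\neq i$ are pairwise two edges apart in the tree $T_i$, so they have a common neighbour $P_i\in T_i$. It is a coset of some $\langle a_i\rangle$. By the lemma again, the distinct cosets $P_1,\dots,P_n$ pairwise intersect. Hence the $a_i$ are distinct. They are pairwise adjacent because $P_i$ and $P_j$ are both contained in the coset $v_{ij}$.

Let $g\in P_1\cap P_2$, and let $i\geq3$. The coset $P_i$ contains an element $ga_1^p$ of $P_1$ and an element $ga_2^q$ of $P_2$. By Theorem~\ref{thm:classical}(1),
\[a_1^{-p}a_2^q\in\langle a_1,a_2\rangle\cap\langle a_i\rangle=\{1\},\qquad\text{and so}\qquad a_1^p=a_2^q\in\langle a_1\rangle\cap\langle a_2\rangle=\{1\}.\]
Thus $g\in P_i$. We conclude that $P_i=g\langle a_i\rangle$ for every $i$.
\end{proof}

\section{The case of complete graphs}\label{sec:complete}

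It remains to assemble the three steps.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Assume that neither (1) nor (2) holds. Point stabilisers are trivial, cyclic or conjugate to dihedral subgroups, so the image of $f$ fixes no point of $D$. Let $T_1,\dots,T_n$ be the distinct sets $\Fix(f(s))$ with $f(s)\neq1$. They have no common point, and by Proposition~\ref{prop:image} they are pairwise intersecting standard trees. Let $g,a_1,\dots,a_n$ be given by Proposition~\ref{prop:trees}.

Set $\iota(s)=1$ if $f(s)=1$, and $\iota(s)=a_i$ if $\Fix(f(s))=T_i$. In the second case $f(s)$ fixes $g\langle a_i\rangle$, so
\[f(s)=g\,\iota(s)^{p_s}g^{-1}\qquad\text{for some }p_s\neq0.\]
If $\iota(s)$ and $\iota(t)$ are distinct vertices, they are adjacent. Lemma~\ref{lem:exponents} with $k=m_{st}$ then shows that $p_s=p_t=\pm1$ and that $m_{\iota(s)\iota(t)}$ divides $m_{st}$. If $\iota(s)=\iota(t)=a_i$, we compare both $s$ and $t$ with a generator sent by $\iota$ to some $a_j\neq a_i$, and again get $p_s=p_t=\pm1$. So all the $p_s$ equal one sign $\varepsilon$, and (3) holds.
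\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A non-cyclic, finitely generated abelian subgroup of the torsion-free group $A$ is a direct product of two infinite groups. So is the finite-index subgroup $\langle z\rangle\times(A_{ab}\cap\ker h)$ of $A_{ab}$, with $z$ as in Lemma~\ref{lem:roots}. The hypothesis thus excludes cases (1) and (2) of Theorem~\ref{thm:general}, and case (3) holds.

By minimality of $\Gamma_1$, the elements $f(s)$ with $s\in V(\Gamma_1)$ are non-trivial and distinct. So $\iota$ maps $V(\Gamma_1)$ injectively into $V(\Gamma')$. Let $\Gamma_1'$ be the subgraph induced on $\iota(V(\Gamma_1))$. Both $\Gamma_1$ and $\Gamma_1'$ are complete, so $\iota$ is an isomorphism between them, and it has the two required properties. Finally, $f(A_\Gamma)=f(A_{\Gamma_1})=gA_{\Gamma_1'}g^{-1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hopf}]
Let $\Gamma=\Gamma'$, and let $f\colon A\to A$ be injective or surjective. By Theorem~\ref{thm:classical}, distinct standard generators do not commute and all point stabilisers are proper subgroups. This excludes case (1) of Theorem~\ref{thm:general}, and also case (2) if $f$ is surjective.

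Suppose that $f$ is injective and, after conjugation, has image in $A_{ab}$. Choose distinct standard generators $s,t$ and put $c=(st)^{m_{st}}$. The non-commuting elements $f(s)$ and $f(t)$ cannot lie in a cyclic subgroup modulo the central subgroup $\langle z\rangle$. Since both commute with $f(c)$, Lemma~\ref{lem:roots}(1) gives $f(c)\in\langle z\rangle$. Hence $c$ is central in $A$. But $\Fix(c)$ is a single point by Lemma~\ref{lem:pair}, and all of $A$ then fixes this point, a contradiction.

So case (3) holds. If $f$ is injective, then $\iota$ is injective and omits the value $1$. If $f$ is surjective, then every vertex is a value of $\iota$, by Theorem~\ref{thm:classical}(1). Either way, $\iota$ is a permutation of the finite set $V(\Gamma)$. The inequalities $m_{\iota(s)\iota(t)}\leq m_{st}$, summed over all edges, give an equality, so $\iota$ preserves labels. Thus $f$ is the composite of the automorphisms $s\mapsto\iota(s)$ and $s\mapsto s^\varepsilon$ with conjugation by $g$.
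\end{proof}

\end{document}
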